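# The Price of Honest Inference for Discovered Complier Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instrumental variable studies often use one data set both to find the compliers who benefit and to measure their benefit. We determine the cost of doing both in the finite-population framework of matched designs, with individual effects left unrestricted. Suppose the selected subgroup must have expected regret at most $\rho$. For every class of subgroups and an explicit range of $\rho$, the shortest valid interval for its total effect needs a term of order $w_c^2/\rho$ beyond the usual sampling margin. Here $w_c$ is the Gaussian width of the class among compliers. The lower bound covers all procedures, including masking, sample splitting and data fission. A randomized-response procedure attains it and controls the familywise error rate for weak nulls in finite samples, at any instrument strength. For classes of VC dimension $d$ and $I$ pairs, consistent discovery and root-$I$ intervals are compatible, in the worst case over covariates, exactly when $d=o(\sqrt I)$. For a superpopulation target, $d=o(I)$ suffices.

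**Keywords:** Complier Average Causal Effect, Finite Population, Gaussian Width, Instrumental Variables, Matching, Post-Selection Inference

## 1 Introduction

### 1.1 Motivation: Subgroups in the Oregon Experiment and the Cost of Finding Them

Oregon's 2008 Medicaid lottery provides a randomized instrument for health insurance (Finkelstein et al., 2012). Johnson, Cao and Kang (2019) used it to ask which compliers gain from coverage. They paired lottery winners with losers, grew a tree on the absolute pair differences, and reported a test and a confidence interval for each node. Their error guarantee concerns sharp nulls, under which all compliers in a subgroup have the same specified effect. They list weak nulls, effects of opposite sign and power as its limitations.

A policymaker reads such an analysis as a statement about average effects among people whose individual effects differ. Two things then matter. The search should find a good subgroup, and the interval for that subgroup should be valid and short. If the target is a superpopulation average, sample splitting achieves both at the cost of a constant factor. For a prespecified subgroup, the usual intervals are also conservative for the finite population under study. One might expect these two facts to combine.

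They do not. A study reveals one potential outcome per person. A stratum may look good because its assignment was lucky, or because its members happen to respond unusually well, and the data cannot separate these explanations. Without selection, they differ only in the variance they imply. After selection, they imply different effects. This paper determines the order of that difference.

### 1.2 Prior Work and Our Contributions

Hsu, Small and Rosenbaum (2013) and Hsu et al. (2015) introduced discovery from absolute pair differences. Recent randomization tests for subgroups also concern sharp nulls (Gao, 2025; Zhang and Gao, 2025). Weak nulls for a prespecified effect ratio are treated by Baiocchi et al. (2010) and Fogarty et al. (2021).

For sampling-based targets, inference after discovery can use sample splitting (Athey and Imbens, 2016; Chernozhukov et al., 2018; Rinaldo, Wasserman and G'Sell, 2019) or its interactive refinements (Cheng, Spector and Janson, 2025). Other approaches randomize the selection (Tian and Taylor, 2018; Rasines and Young, 2023; Zrnic and Jordan, 2023) or cover all candidates at once (Berk et al., 2013). To our knowledge, the optimal trade-off between discovery and inference for the finite-population effect has not been determined.

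Our lower bound draws on two older ideas. One is that the joint law of the potential outcomes is unidentified (Neyman, 1923; Aronow, Green and Lee, 2014). The other is the fingerprinting principle that an accurate selection must correlate with its data, which we use with Beta priors as in Steinke and Ullman (2017). Nissim et al. (2018) and Lyu and Talwar (2025) prove related bounds for answering queries accurately on both a sample and its population. Chakraborty, Luo and Barber (2026) study the cost of imposing stability. Here no stability or privacy requirement is imposed. We show that coverage alone forces an interval to contain both the in-sample and, in effect, the out-of-sample value of the selected subgroup.

Our main result, Theorem 1, gives the optimal trade-off up to constants for every class of subgroups, with compliance rates that may vary with the covariates. Proposition 1 provides the procedure that attains it. Proposition 2 provides the lower bound, and shows that selection can also make the sign of the effect on a second outcome undeterminable.

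## 2 Method

### 2.1 Notation

There are $I$ pairs, with units $j=1,2$ in pair $i$. Independent fair coins give $Z_{ij}=1$ to one unit of each pair and $Z_{ij}=0$ to the other. Each unit has potential treatments $d_{0ij},d_{1ij}\in\{0,1\}$ and potential outcomes $r^{(0)}_{ij},r^{(1)}_{ij}\in[0,1]$. We observe $D_{ij}=d_{Z_{ij}ij}$ and $R_{ij}=r^{(D_{ij})}_{ij}$. A *population* is a fixed list of these potential quantities. Probabilities refer to the instrument and to the analyst's own randomization. The pair differences are

$$Y_i=(Z_{i1}-Z_{i2})(R_{i1}-R_{i2}),\qquad A_i=(Z_{i1}-Z_{i2})(D_{i1}-D_{i2}).$$

Pairs are matched exactly on covariates. A *cell* $g\in\{1,\dots,G\}$ consists of the $m_g$ pairs that share a covariate value. A *subgroup* $s$ is a union of cells, and $|s|$ is its number of pairs. For a quantity $x$ indexed by pairs or by cells, $x(s)$ is its sum over $s$.

### 2.2 Review: Instruments and the Heterogeneous Complier Effect

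The notation incorporates the exclusion restriction. We also assume monotonicity, $d_{0ij}\le d_{1ij}$ (Angrist, Imbens and Rubin, 1996). Then $c_i=EA_i$ is half the number of compliers in pair $i$, and $\tau_i=EY_i$ is half the sum of their effects. In particular,

$$|\tau_i|\le c_i\le 1. \tag{1}$$

We call $\tau(s)$ the total effect in $s$. The heterogeneous complier average causal effect (H-CACE) of Johnson, Cao and Kang is $\lambda_s=\tau(s)/c(s)$, which we set to zero if $c(s)=0$. A weak null specifies $\lambda_s$ and nothing else.

Fix bounds $\pi_g\in(0,1]$ on the compliance rates. Let $\mathcal P$ be the set of populations with $c(g)\le\pi_gm_g$ in every cell. Taking $\pi_g=1$ imposes no restriction.

### 2.3 Regret and the Price of Honest Inference

Let $\mathcal S$ be a prespecified class of at least two subgroups. The *regret* of a selection $\hat s\in\mathcal S$ is $\max_{s\in\mathcal S}\tau(s)-\tau(\hat s)$, the benefit that it forgoes. For independent standard normal $\xi_g$ and weights $b_g\ge0$, define

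$$h(x)=\max_{s\in\mathcal S}\sum_{g\in s}x_g,\qquad W(b)=E\,h\big((b_g\xi_g)_g\big),\qquad \sigma(b)^2=\max_{s\in\mathcal S}\sum_{g\in s}b_g^2 .$$

Three quantities govern the problem:

$$w=W\big((\sqrt{m_g})_g\big),\qquad w_c=W\big((\sqrt{\pi_gm_g})_g\big),\qquad \sigma^2=\max_{s\in\mathcal S}|s|.$$

The Gaussian width $w$ is the order of the standard regret bound for maximizing $Y(s)$ on the full sample. The *complier width* $w_c$ counts only compliers, and equals $\sqrt\pi\,w$ when all $\pi_g=\pi$. The scale $\sigma$ is the order of the usual interval for a prespecified subgroup of the largest size.

A *procedure* is any possibly randomized map from the data to a subgroup $\hat s\in\mathcal S$ and an interval. Consider procedures that, on every population in $\mathcal P$, have expected regret at most $\rho$ and cover $\tau(\hat s)$ with probability at least $1-\alpha$. Let $\ell(\rho)$ be the infimum of their worst-case expected lengths.

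Put $n_0=\min_g\pi_gm_g$. Put $\Lambda=1$ if $\mathcal S$ consists of all unions of cells, and $\Lambda=\log(eG)$ otherwise.

**Theorem 1 (Price of Honest Inference).** *For each $\alpha\in(0,1/2)$ there are constants $k,K>0$, depending only on $\alpha$, with the following property. For all cell sizes, compliance bounds and classes $\mathcal S$, and all $\rho$ with*

$$8w\le\rho\le k\,w_c\sqrt{n_0/\Lambda},$$

*we have*

$$k\Big(\sigma+\frac{w_c^2}{\rho}\Big)\;\le\;\sigma+\ell(\rho)\;\le\;K\Big(\sigma+\frac{w_c^2}{\rho}\Big).$$

Thus, once the length exceeds the sampling margin, regret times length is of the order of the squared complier width. For all unions of equal cells with a common $\pi$, the range of $\rho$ extends to order $\pi I$, the largest order that regret can have.

### 2.4 Discovering and Testing H-CACEs

> **Algorithm 1: Discovery and inference by randomized response**
>
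> **Given:** fractions $a_g\in(0,1/2]$, a maximum number $L$ of reported subgroups, and a level $\alpha$.
>
> 1. For each pair $i$ in cell $g$, independently draw $\delta_i\sim\text{Bernoulli}(a_g)$, and then a sign $B_i\in\{-1,1\}$ with conditional mean $\delta_iY_i$.
> 2. Give the cell totals $T_g=\sum_{i\in g}B_i$ to any learner. It returns $\hat s_1,\dots,\hat s_L\in\mathcal S$.
> 3. For each returned subgroup $s$, compute
> $$\hat\tau(s)=\sum_{g\in s}\sum_{i\in g}\frac{(1-\delta_i)Y_i}{1-a_g},\qquad \hat c(s)=\sum_{g\in s}\sum_{i\in g}\frac{(1-\delta_i)A_i}{1-a_g}.$$
> 4. With $b_g=a_g\pi_g\sqrt{m_g}$, set
> $$M(s)=38\,W(b)+\big\{38\,\sigma(b)+\sqrt{5|s|}\big\}\sqrt{2\log(8L/\alpha)}.$$
>
> **Output:** the interval $\hat\tau(s)\pm M(s)$ for $\tau(s)$, and for $\lambda_s$ the set
> $$\mathcal C(s)=\{\lambda\in[-1,1]:|\hat\tau(s)-\lambda\hat c(s)|\le(1+|\lambda|)M(s)\}.$$

Three features deserve comment. First, the randomized response in Step 1 (Warner, 1965) hides which pairs were used for learning, because an unused pair contributes a fair coin. It retains the direction of the effect, so opposite effects remain distinguishable.

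Second, the learner may be a regression tree whose splits and stopping rule use the cell totals. The class $\mathcal S$ must then contain every node that the tree could report.

Third, $W(b)$ is an allowance for what the learner finds out about individual effects. It can be computed by Monte Carlo. Only pairs containing compliers can leak such information, which is why $\pi_g$ appears in $b_g$.

**Proposition 1 (Coverage, Familywise Error and Regret of Algorithm 1).** *Fix a population in $\mathcal P$.*

*(a) For every learner, with probability at least $1-\alpha$, all returned subgroups satisfy*

$$|\hat\tau(s)-\tau(s)|\le M(s),\qquad |\hat c(s)-c(s)|\le M(s),\qquad \lambda_s\in\mathcal C(s).$$

*On this event, $\mathcal C(s)$ has diameter at most $8M(s)/c(s)$. The same holds if Step 3 is applied to a second outcome in $[0,1]$ that satisfies the exclusion restriction.*

*(b) Let $\rho\ge8w$ and $a_g=\min\{1/2,\;4w_c/(\rho\sqrt{\pi_g})\}$. A maximizer $\hat s$ of $\sum_{g\in s}T_g/a_g$ over $\mathcal S$ has expected regret at most $\rho$. Moreover, for all $s\in\mathcal S$,*

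$$M(s)\le152\,w_c^2/\rho+22\,\sigma\sqrt{2\log(8L/\alpha)}.$$

Rejecting $\lambda_s=\lambda_0$ when $\lambda_0\notin\mathcal C(s)$ therefore controls the familywise error rate for weak nulls. Two disjoint sets $\mathcal C(s)$ and $\mathcal C(s')$ establish that the H-CACEs differ, with no common value to specify. No lower bound on compliance is needed.

### 2.5 What No Procedure Can Do

**Proposition 2 (Lower Bound).** *Let $0<\varepsilon<1/3$ and $w_c\le\rho\le(\varepsilon/12)\,w_c\sqrt{n_0/\Lambda}$. Put*

$$\Delta=\frac{\varepsilon\,w_c^2}{1200\,\rho}-\frac{2\sigma}{\sqrt\varepsilon}.$$

*Consider only the populations in $\mathcal P$ with binary outcomes, and let $\hat s$ have expected regret at most $\rho$ on each of them.*

*(a) If an interval covers $\tau(\hat s)$ with probability at least $1-\alpha$ on each population, then on some population its length is at least $\Delta$ with probability at least $1-2\alpha-3\varepsilon$.*

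*(b) Suppose $\Delta>0$, and $\hat s$ is chosen without using a second binary outcome whose total effect is $\tilde\tau$. Take any test that, on each population, falsely asserts $\tilde\tau(\hat s)>0$ with probability at most $\alpha$. On some population, with probability at least $1-\alpha-6\varepsilon$, the test makes no such assertion although $\tilde\tau(\hat s)\ge\Delta$.*

The proof allows the analyst to know who the compliers are, so part (a) also applies to $c(\hat s)$ times the length of an interval for $\lambda_{\hat s}$. It allows any assignment mechanism that is independent of the potential outcomes, so a different design does not help.

The results have three limitations. First, the lower bound needs many compliers per cell. It makes no claim about a particular design with continuous covariates and no ties, although Proposition 1 still applies there. Second, part (a) concerns two-sided intervals and does not exclude cheaper one-sided statements about the outcome used for discovery. Third, the constants are not optimized, and the optimal fractions $a_g$ use known bounds $\pi_g$.

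## 3 Examples

### 3.1 Ordinary Sample Splitting

Let every unit be a complier, with $G$ cells of $m$ pairs each. In half the pairs of each cell both units have effect $+1$, and in the other half both have effect $-1$. Then $\lambda_s=0$ for every subgroup.

Send each pair to training with probability $1/2$, select the cells with positive training totals, and run a paired $t$-test on their held-out pairs. In each cell, the held-out total is minus the training total. As $m\to\infty$, provided some cell is selected, the statistic converges in law to

$$-\frac{\sum_g\max(\xi_g,0)}{\sqrt{2\,\#\{g:\xi_g>0\}}}\;\approx\;-0.4\sqrt G.$$

With $G=100$ it is near $-4$, although the weak null is true. The test correctly describes the held-out pairs, but it misdescribes the subgroup.

### 3.2 Classes of Finite VC Dimension

Fix a class of subsets of the covariate space with VC dimension $d\ge1$, and let all $\pi_g=\pi$. Let $\ell_d(\rho)$ be the supremum of $\ell(\rho)$ over the covariate values of the $I$ pairs.

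**Corollary 1 (The Square-Root Threshold).** *There are constants $k,K>0$, depending only on $\alpha\in(0,1/2)$, such that for $K\sqrt{dI}\le\rho\le k\pi I$,*

$$\sqrt I+\ell_d(\rho)\;\asymp\;\sqrt I+\frac{\pi dI}{\rho},$$

*with implied constants depending only on $\alpha$. For fixed $\pi$ and $d=d_I$, one can have both $\rho=o(I)$ and $\ell_d(\rho)=O(\sqrt I)$ if and only if $d=o(\sqrt I)$.*

### 3.3 Takeaways from the Examples

The usual regret rate for policy learning is $\rho\asymp\sqrt{dI}$ (Kitagawa and Tetenov, 2018). At that rate, a half split gives an interval of order $\sqrt I$ for a superpopulation target. For the finite population, the corollary gives order $\sqrt I\,(1+\pi\sqrt d)$. When compliance is bounded away from zero, this is the order of intervals that cover every subgroup simultaneously. Thus no masking or splitting scheme can improve on the order of simultaneous inference without giving up the optimal discovery rate.

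Low compliance reduces the relative price, which is a constant factor when $\pi^2d$ is bounded. Compliance in the Oregon study was about 30%. This suggests that the price is modest for a small tree and matters for targeting rules built from many strata. We have not reanalyzed those data.

## 4 Discussion

Under a sharp null, masking lets one data set serve for both discovery and testing. Once individual effects are unrestricted, Theorem 1 shows that every method pays for discovery, at a rate determined by the complier width.

Investigators should therefore state the target of a post-discovery interval. For a superpopulation, or for the held-out pairs alone, splitting suffices. For all study participants in the reported subgroup, an allowance of order $w_c^2/\rho$ is necessary in the worst case. Sharp constants, adaptation to unknown compliance rates and the trade-off for covariates without ties remain open.

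## Web Appendix A

### Auxiliary Results

Write $V\preceq V'$ if $E\phi(V)\le E\phi(V')$ for all convex $\phi$. Let $\xi$ be standard normal and $\zeta$ an independent fair sign. We use the following standard facts.

- **(F1)** For vectors with independent coordinates, coordinatewise $\preceq$ implies the same inequality for every convex function of the vector. If $EV=0$ and $0\le b\le b'$, then $bV\preceq b'V$. Hence $W(b)$ is nondecreasing in each $b_g$. It is also subadditive and positively homogeneous, because $h$ is.
- **(F2)** If $EV=0$ and $|V|\le b$, then $V\preceq b\zeta\preceq\frac43b\xi$. The second step is Jensen's inequality given the sign of $\xi$, since $E|\xi|>3/4$.
- **(F3)** If $V_1\preceq b_1\xi$ and $V_2\preceq b_2\xi$, then $V_1+V_2\preceq(b_1+b_2)\xi$ under any dependence, by convexity.
- **(F4)** For $t>0$, $E\exp\{t\,h((b_g\xi_g)_g)\}\le\exp\{tW(b)+t^2\sigma(b)^2/2\}$ (Boucheron, Lugosi and Massart, 2013, Theorem 5.5).
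- **(F5)** Independent Bernoulli variables conditioned on their sum are negatively associated (Joag-Dev and Proschan, 1983). Thus the moment generating function of a linear combination with coefficients of one sign is at most the product of the marginal ones.
- **(F6)** If $\theta$ has density proportional to $(1-\theta^2)^{\kappa/2-1}$ on $(-1,1)$, then $\operatorname{Var}f(\theta)\le\kappa^{-1}Ef'(\theta)^2$ for Lipschitz $f$. This follows from the spectral gap of the Jacobi operator, and it tensorizes over independent coordinates (Bakry, Gentil and Ledoux, 2014).

The next lemma says that a cell total reveals little about any single pair.

**Lemma 1.** *Let $X_1,\dots,X_m$ be independent Bernoulli variables with means $p_i\in[1/4,3/4]$ and sum $S$. Then $q_i(n)=P(X_i=1\mid S=n)$ satisfies*

$$|q_i(n)-p_i|\le3\,(|n-ES|+1)/m,\qquad 0\le n\le m.$$

*Proof.* For $n\in\{0,m\}$, the left side is at most $3/4$ and $|n-ES|\ge m/4$. So assume $1\le n\le m-1$.

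Put $o_i=p_i/(1-p_i)\in[1/3,3]$ and $F(x)=x/(1+x)$. Let $e_n^{(i)}$ be the elementary symmetric polynomial of degree $n$ in the odds other than $o_i$. Then $q_i(n)=F(o_ix_i(n))$, where $x_i(n)=e^{(i)}_{n-1}/e^{(i)}_n$, $x_i(0)=0$ and $x_i(m)=\infty$.

We claim that

$$x_j(n-1)\le x_i(n)\le x_j(n+1)\quad\text{for all } i,j. \tag{2}$$

For $i=j$, this is the log-concavity of elementary symmetric polynomials. For $i\ne j$, let $f_n$ be the polynomials in the odds other than $o_i$ and $o_j$. The ratios $f_{n-1}/f_n$ are nondecreasing, and

$$x_i(n)=\frac{f_{n-1}+o_jf_{n-2}}{f_n+o_jf_{n-1}}\in\Big[\frac{f_{n-2}}{f_{n-1}},\frac{f_{n-1}}{f_n}\Big].$$

These intervals are consecutive in $n$ and contain $x_j(n)$ as well. This proves (2).

Fix $i$ and write $x=x_i(n)$. Since $\sum_jq_j(n\pm1)=n\pm1$, (2) gives $|\sum_jF(o_jx)-n|\le1$. The differences

$$F(o_jx)-p_j=\frac{(x-1)\,o_j}{(1+o_j)(1+o_jx)}$$

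have a common sign, and any two are within a factor of three of each other. Indeed, for $o_j\ge o_l$ and $x\ne1$, the ratio of the $j$th to the $l$th lies between $(1+o_l)/(1+o_j)\ge1/3$ and $p_j/p_l\le3$. The $i$th difference is $q_i(n)-p_i$, so its magnitude is at most $3/m$ times that of their sum. The sum has magnitude at most $|n-ES|+1$. ∎

## Web Appendix B

### Proof of Proposition 1

For $i\in g$, put $V_i=B_i-a_g\tau_i$. These variables are independent and centered, with $|V_i|\le3/2$. By (F1) and (F2),

$$\pm V(g)=\pm(T_g-ET_g)\preceq2\sqrt{m_g}\,\xi. \tag{3}$$

**Step 1: decomposing the error.** Let $X_i$ denote $Y_i$, $A_i$ or the pair difference of the second outcome, and let $\mu_i=EX_i$. Then $|X_i|\le1$ and, as in (1), $|\mu_i|\le c_i$. The error of the estimate in a subgroup is the sum of the terms

$$\eta_i=\frac{(1-\delta_i)X_i}{1-a_g}-\mu_i .$$

When $\delta_i=0$, the sign $B_i$ is a fair coin. Therefore $E(\eta_iB_i)=-a_g\mu_i\tau_i$. Since $B_i$ takes only two values, regression on it is exactly linear:

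$$E(\eta_i\mid B_i)=-\beta_iV_i,\qquad \beta_i=\frac{a_g\mu_i\tau_i}{1-a_g^2\tau_i^2},\qquad |\beta_i|\le\tfrac43a_gc_i\le\tfrac23 .$$

Put $\psi_g=\sum_{i\in g}\beta_iE(V_i\mid T_g)$. For a returned subgroup $s$,

$$\sum_{i\in s}\eta_i=\underbrace{\sum_{i\in s}(\eta_i+\beta_iV_i)}_{S_1}-\underbrace{\sum_{i\in s}\beta_i\{V_i-E(V_i\mid T)\}}_{S_2}-\psi(s). \tag{4}$$

**Step 2: the noise.** Condition on $T$ and on the learner's own randomness, which fixes $s$.

Given also all the $B_i$, the terms of $S_1$ are independent and centered, and each lies in an interval of length at most 4. By Hoeffding's lemma, the conditional moment generating function of $S_1$ is at most $e^{2t^2|s|}$.

Split $S_2$ according to the sign of $\beta_i$. Cauchy–Schwarz, (F5) and Hoeffding's lemma bound its conditional moment generating function by $\exp(t^2\sum_{i\in s}\beta_i^2)\le e^{4t^2|s|/9}$.

Hence $S_1-S_2$ is conditionally sub-Gaussian with variance proxy $5|s|$. For $x>0$,

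$$P\big\{|S_1-S_2|>\sqrt{5|s|}\sqrt{2x}\big\}\le2e^{-x}. \tag{5}$$

**Step 3: the leak.** Apply Lemma 1 to the variables $(1+B_i)/2$ in cell $g$. It gives $|E(V_i\mid T_g)|\le3(|V(g)|+2)/m_g$. Since $\sum_{i\in g}|\beta_i|\le\frac43a_g\pi_gm_g$,

$$|\psi_g|\le4a_g\pi_g\,(|V(g)|+2).$$

The $\psi_g$ are independent and centered. Symmetrization, followed by (F1), gives

$$\pm\psi_g\preceq2\zeta|\psi_g|\preceq8a_g\pi_g\,\{\zeta|V(g)|+2\zeta\}.$$

By (3), $\zeta|V(g)|\preceq2\sqrt{m_g}\,\xi$. By (F2), $2\zeta\preceq\frac83\sqrt{m_g}\,\xi$. Thus (F3) gives $\pm\psi_g\preceq38\,b_g\xi$.

The function $e^{th}$ is convex for $t>0$. So (F1), (F4) and Chernoff's bound yield

$$P\Big\{\max_{s\in\mathcal S}|\psi(s)|>38\,W(b)+38\,\sigma(b)\sqrt{2x}\Big\}\le2e^{-x}. \tag{6}$$

**Step 4: part (a).** Take $x=\log(8L/\alpha)$. For each of the two responses, (5) and (6) fail with total probability at most $(2L+2)e^{-x}\le\alpha/2$. By (4), both error bounds then hold for all returned subgroups.

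On this event, $\lambda_s\in\mathcal C(s)$, because $\tau(s)=\lambda_sc(s)$ and $|\lambda_s|\le1$. If $c(s)\ge2M(s)$, then $\hat c(s)\ge c(s)/2$, and the diameter of $\mathcal C(s)$ is at most $4M(s)/\hat c(s)\le8M(s)/c(s)$. Otherwise the diameter is at most $2\le4M(s)/c(s)$.

**Step 5: part (b).** We have $T_g/a_g=\tau(g)+V(g)/a_g$. If $s^*$ maximizes $\tau$, the definition of $\hat s$ gives

$$\tau(s^*)-\tau(\hat s)\le h\big((V(g)/a_g)_g\big)-\sum_{g\in s^*}V(g)/a_g .$$

The last sum has mean zero. By (3) and the bound $1/a_g\le2+\rho\sqrt{\pi_g}/(4w_c)$, the expected regret is at most

$$2W\big((\sqrt{m_g}/a_g)_g\big)\le4w+\rho/2\le\rho .$$

Finally, $b_g\le(4w_c/\rho)\sqrt{\pi_gm_g}$ and $b_g\le\sqrt{m_g}/2$. Hence $W(b)\le4w_c^2/\rho$ and $\sigma(b)\le\sigma/2$, which gives the bound on $M(s)$. ∎

## Web Appendix C

### Proof of Proposition 2

Put

$$u=\frac{12\rho}{\varepsilon w_c},\qquad N_g=\lfloor2\pi_gm_g\rfloor,\qquad \kappa_g=\frac{N_g}{u^2},\qquad v^2=\max_{s\in\mathcal S}N(s)\le2\sigma^2 .$$

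The assumptions give $u\ge1$ and $n_0\ge u^2\Lambda\ge1$. Therefore $N_g\ge\pi_gm_g$ and $\kappa_g\ge\Lambda$.

**Step 1: two populations with the same data.** In cell $g$, make $N_g$ fixed units compliers, and make the others never-takers with outcome zero. Describe complier $j$ by two signs, through

$$r_j^{(1)}=(1+y_{j1})/2,\qquad r_j^{(0)}=(1-y_{j0})/2 .$$

Its effect is $(y_{j0}+y_{j1})/2$, and the study reveals only $y_{jZ_j}$. Every such population lies in $\mathcal P$.

Draw independent $\theta_g$ with densities proportional to $(1-\theta^2)^{\kappa_g/2-1}$. Given $\theta$, draw independent signs $e_j,e_j'$ with mean $\theta_g$ for each complier $j$ in cell $g$. All of these are independent of $Z$. Let $U_g$ and $U_g'$ be the cell totals of the $e_j$ and the $e_j'$. Define two populations:

- In $\mathcal F_{\rm eq}$, set $y_{j0}=y_{j1}=e_j$. Then $\tau_{\rm eq}(s)=U(s)/2$.
- In $\mathcal F_{\rm ind}$, set $y_{jZ_j}=e_j$ and $y_{j,1-Z_j}=e_j'$. Then $\tau_{\rm ind}(s)=\{U(s)+U'(s)\}/4$.

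Given $\theta$ and $Z$, the two signs of each complier in $\mathcal F_{\rm ind}$ are independent and identically distributed. So both random populations are independent of $Z$, and the procedure's guarantees hold on average over each. The two populations produce identical data, and hence the same subgroup and the same interval.

**Step 2: the best subgroup has a large effect.** Write $\nu_g=N_g\theta_g$ and $H=h(\nu)$, and let $s^\circ$ attain this maximum. We show that

$$EH\ge u\,w_c/3=4\rho/\varepsilon,\qquad \operatorname{Var}H\le u^2v^2. \tag{7}$$

By (F6), $\operatorname{Var}H\le\sum_g\kappa_g^{-1}N_g^2\,P(g\in s^\circ)\le u^2v^2$.

For the mean, take independent $\chi_g\ge0$, independent of $\theta$, with $\chi_g^2$ chi-squared on $\kappa_g+1$ degrees of freedom. Since $\theta_g$ is symmetric and $\theta_g^2\sim\text{Beta}(1/2,\kappa_g/2)$, the products $\xi_g=\chi_g\theta_g$ are independent standard normal. They satisfy

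$$u\sqrt{N_g}\,\xi_g=(\chi_g/\sqrt{\kappa_g})\,\nu_g .$$

If $\mathcal S$ consists of all unions, then $h$ is the sum of positive parts. Since $E\chi_g\le\sqrt{2\kappa_g}$, we obtain $u\,w_c\le\sqrt2\,EH$.

Otherwise, put $\Gamma=\max_g\chi_g/\sqrt{\kappa_g}$. Applying (F1) given $\chi$ shows that $u\,w_c\le E\Gamma\cdot EH$. Let $\kappa_0=\min_g\kappa_g\ge\log(eG)$. Jensen's inequality and $Ee^{\chi_g^2/4}=2^{(\kappa_g+1)/2}$ give

$$e^{\kappa_0E\Gamma^2/4}\le\sum_g\big(Ee^{\chi_g^2/4}\big)^{\kappa_0/\kappa_g}\le G\,2^{\kappa_0}.$$

Thus $E\Gamma^2\le4(1+\log2)<9$, which proves (7).

**Step 3: low regret forces overfitting.** Let $O=U(\hat s)-\nu(\hat s)$. Given the data and the analyst's randomization, the variables $(1+\theta_g)/2$ are independent, with Beta parameters $(\kappa_g+N_g\pm U_g)/2$. Hence $\nu_g$ has posterior mean $U_gu^2/(1+u^2)$ and posterior variance at most $N_g$. It follows that

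$$O=\frac{U(\hat s)}{1+u^2}+Q_1,\qquad EQ_1^2\le v^2 .$$

Put $Q_2=U(s^\circ)-EH$. Given $\theta$, the variable $U(s^\circ)$ has mean $H$ and variance at most $v^2$. So (7) gives $EQ_2^2\le(1+u^2)v^2$.

Let $J=h(U)-U(\hat s)\ge0$. This is twice the regret in $\mathcal F_{\rm eq}$, so $EJ\le2\rho$. Since $h(U)\ge U(s^\circ)$,

$$O\ge\frac{EH-J}{1+u^2}+Q,\qquad Q=Q_1+\frac{Q_2}{1+u^2},\qquad EQ^2\le4v^2 .$$

By Markov's inequality, with probability at least $1-2\varepsilon$ we have both $J\le2\rho/\varepsilon$ and $|Q|\le2v/\sqrt\varepsilon$. On that event, (7) and $1+u^2\le2u^2$ give

$$O\ge\frac{\rho}{\varepsilon u^2}-\frac{2v}{\sqrt\varepsilon}=\frac{\varepsilon w_c^2}{144\,\rho}-\frac{2v}{\sqrt\varepsilon}. \tag{8}$$

**Step 4: part (a).** Given $\theta$ and $\hat s$, the variable $Q_3=U'(\hat s)-\nu(\hat s)$ is centered with variance at most $v^2$. By (8) and Chebyshev's inequality, with probability at least $1-3\varepsilon$,

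$$\tau_{\rm eq}(\hat s)-\tau_{\rm ind}(\hat s)=\frac{O-Q_3}{4}\ge\frac{\varepsilon w_c^2}{576\,\rho}-\frac{3v}{4\sqrt\varepsilon}\ge\Delta .$$

The common interval contains both effects with probability at least $1-2\alpha$. Its length is therefore at least $\Delta$ with probability at least $1-2\alpha-3\varepsilon$. This probability is an average over populations, so some fixed population attains the bound.

**Step 5: part (b).** Encode the second outcome by signs $\tilde y_{j0},\tilde y_{j1}$ in the same way. Fix $\omega\in\{-1,1\}$. Given $\theta$, let the blocks $(y_{j0},\tilde y_{j1})$ and $(y_{j1},\tilde y_{j0})$, over all compliers, be independent. Within a block, let $y$ have mean $\theta_g$, and let

$$E(\tilde y\mid y,\theta)=\omega\,(y-\theta_g)/2 .$$

The first outcome has the same law as in $\mathcal F_{\rm ind}$, so (8) still holds with probability at least $1-2\varepsilon$.

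The two observed signs of a complier belong to different blocks. Its observed second outcome is therefore an independent fair coin, and the law of the data does not depend on $\omega$. Its unobserved second sign shares a block with the observed $e_j$.

Condition on $\theta$, $Z$, the observed first outcomes and the analyst's randomization. Then $\tilde\tau(\hat s)$ has mean $\omega O/8$ and variance at most $v^2/8$. Thus, with probability at least $1-3\varepsilon$,

$$\omega\,\tilde\tau(\hat s)\ge\frac{\varepsilon w_c^2}{1152\,\rho}-\frac{v}{4\sqrt\varepsilon}-\frac{v}{\sqrt{8\varepsilon}}\ge\Delta .$$

For $\omega=-1$, validity forces the test to assert a positive effect with probability at most $\alpha+3\varepsilon$. That probability is the same for $\omega=1$, where $\tilde\tau(\hat s)\ge\Delta$ with probability at least $1-3\varepsilon$. The claimed bound holds on average, and hence for some population. ∎

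## Web Appendix D

### Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* The upper bound is Proposition 1 with $L=1$. For the lower bound, note that $w_c\le w$ by (F1), and apply Proposition 2(a) with $\varepsilon=(1-2\alpha)/6$. It gives

$$\ell(\rho)\ge\tfrac12(1-2\alpha)\max(\Delta,0)\ge k_1w_c^2/\rho-K_1\sigma,$$

for constants depending only on $\alpha$. Combining this with $\ell(\rho)\ge0$ proves the claim. ∎

*Proof of Corollary 1.* Dudley's entropy bound for VC classes gives $w\le K_0\sqrt{dI}$ for an absolute constant $K_0$ and all covariate values (van der Vaart and Wellner, 1996, Sections 2.2 and 2.6). Also $w_c^2=\pi w^2$ and $\sigma\le\sqrt I$. The upper bound follows from Proposition 1.

For the lower bound, distribute the pairs as evenly as possible over $d$ shattered points. Then $\mathcal S$ consists of all unions of cells, so $\Lambda=1$ and $\sigma=\sqrt I$. Moreover, $n_0\ge\pi I/(2d)$ and $w_c\ge\sqrt{\pi dI}/4$. Hence $w_c\sqrt{n_0}\ge\pi I/6$, and Theorem 1 applies throughout the stated range.

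Now fix $\pi$. If $d=o(\sqrt I)$, take $\rho=\max(K\sqrt{dI},\,d\sqrt I)=o(I)$, which gives length $O(\sqrt I)$.

Conversely, suppose $\rho=o(I)$ and $d/\sqrt I$ is bounded away from zero along a subsequence. Use $d'=\min(d,\lfloor\sqrt I\rfloor)$ shattered points, and relax the regret requirement to $\rho'=\max(\rho,K\sqrt{d'I})=o(I)$. The lower bound shows that $1+\ell_d(\rho)/\sqrt I$ is at least a constant multiple of $d'\sqrt I/\rho'$. This diverges along the subsequence. ∎
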